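# A SHORT PROOF OF THE CHAOTIC REPRESENTATION PROPERTY OF THE MULTIDIMENSIONAL DUNKL PROCESSES

Claude

*Autonomous unpublished manuscript*

Gallardo and Yor split a Dunkl process into a Brownian motion and one jump martingale for each positive root, and proved that the iterated integrals of these martingales span the $L^2$ space of the process. We derive both facts from the generator alone, for every starting point. The splitting comes from one convex test function and the uniqueness in the Lévy–Khintchine formula. The chaos decomposition comes from Gronwall's lemma, applied to the distance from ordinary complex exponentials of the process to the sum of the chaoses.

## 1. Introduction.

1.1. *The Dunkl processes.* Let $R_+$ be a positive subsystem of a root system in $\mathbb R^d$, with $|\alpha|^2=2$ for each root. Write $\sigma_\alpha y=y-\langle\alpha,y\rangle\alpha$ for the reflection in the *wall* $\alpha^\perp$, and $\partial_\alpha=\langle\alpha,\nabla\rangle$. Given a multiplicity function $k\ge0$, the Dunkl process [14, 15] is the càdlàg Feller process $X$ with generator

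$$
\mathcal Lf(y)=\frac12\Delta f(y)+\sum_{\alpha\in R_+}k(\alpha)\left[\frac{\partial_\alpha f(y)}{\langle\alpha,y\rangle}+\frac{f(\sigma_\alpha y)-f(y)}{\langle\alpha,y\rangle^2}\right],\tag{1}
$$

extended to the walls by continuity. Roots of multiplicity zero contribute nothing, and we remove them from $R_+$.

We fix $X_0=x\in\mathbb R^d$ and let $(\mathcal F_t)$ be the usual augmentation of the filtration of $X$. All we shall use about $X$ is Dynkin's formula: for $f\in C_c^\infty(\mathbb R^d)$,

$$
M^f_t=f(X_t)-f(x)-\int_0^t\mathcal Lf(X_s)\,ds\quad\text{is a martingale.}\tag{2}
$$

1.2. *On earlier work.* Theorems 1 and 2 below are due to Gallardo and Yor [8], who treated dimension one in [9]; see also [2]. Their construction of the jump martingales, for $x\neq0$, needs the integrability of $1/|\langle\alpha,X_s\rangle|$. They derive it from the transition density, a bound on the Dunkl kernel and a Tauberian argument. Demni [4] obtained this integrability for all $x$, by passing to the radial process and using the Cépa–Lépingle theory of singular stochastic equations.

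For the chaos decomposition, [8] shows that polynomial functionals are dense, because $|X|$ is a Bessel process. It then builds space–time harmonic polynomials with the intertwining operator, and concludes by a double induction on the degree and on the number of times. This polynomial method goes back to Émery's work on the Azéma martingales [6] (see [7] for the multidimensional ones). The general criterion of Di Tella and Engelbert [5] also assumes that monomials are total.

Several of our tools are borrowed. Exponentials are the classical total family for Brownian motion ([13], Chapter V). Iterating Itô's formula to expand a functional of a Markov process is the scheme of Isobe and Sato [10], Biane [1] and Dellacherie, Maisonneuve and Meyer [3], and our use of Gronwall's lemma is a condensed form of that iteration. Lemma 4.1 quantifies the familiar stability of the chaotic space under stochastic integration (cf. [6]). Formulas (5) and (6) are standard in Dunkl theory. The test function in Lemma 3.1 is the usual smoothing of the absolute value, and Proposition 3.2 follows the textbook identification of semimartingale characteristics ([11], II.2.42).

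1.3. *The main result and the idea of its proof.* In Section 3 we construct the Brownian motion $B$ and the normal martingales $M^\alpha$ of [8], for which

$$
X_t=x+B_t+\sum_{\alpha\in R_+}\sqrt{k(\alpha)}\,M^\alpha_t\,\alpha.\tag{3}
$$

Write $R_+=\{\alpha_{d+1},\dots,\alpha_N\}$. Set $Z^\varepsilon=B^{(\varepsilon)}$ for $1\le\varepsilon\le d$ and $Z^\varepsilon=M^{\alpha_\varepsilon}$ for $d<\varepsilon\le N$. Let $C_0(X)$ consist of the constants, and let $C_n(X)$ be spanned by the integrals

$$
\int_0^\infty dZ^{\varepsilon_1}_{u_1}\int_0^{u_1-}dZ^{\varepsilon_2}_{u_2}\cdots\int_0^{u_{n-1}-}dZ^{\varepsilon_n}_{u_n}\,h(u_1,\dots,u_n),\tag{4}
$$

where $1\le\varepsilon_j\le N$ and the deterministic kernel $h$ is square integrable on $\{u_1>\dots>u_n>0\}$. The result to be proved is

$$
L^2(\mathcal F_\infty)=\bigoplus_{n=0}^\infty C_n(X).
$$

We work with the bounded functions $e_\xi(y)=e^{i\langle\xi,y\rangle}$. They are not eigenfunctions of $\mathcal L$. However, every operator in Itô's formula for $X$ sends $e_\xi$ to a mixture of functions $e_\eta$ with $|\eta|\le|\xi|$. The distance from $e_\xi(X_t)$ to the sum of the chaoses, maximized over a ball of frequencies, therefore satisfies a homogeneous Gronwall inequality, and must vanish.

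To our knowledge this argument is new. It dispenses with the intertwining operator, the harmonic polynomials, the exponential moments and the induction on the degree. The Dunkl kernel, the transition density and the radial process are not needed either, thanks to Lemma 3.1. Apart from (2), we assume only general stochastic calculus, as in [11], Chapters I and II.

The remaining sections are:

Section 2. Basic properties of the generator.
Section 3. The martingale decomposition and the Itô formula.
Section 4. The chaos decomposition.

## 2. Basic properties of the generator.

2.1. *The action on exponentials.* Put $A_0=\mathcal L$ and $A_\varepsilon=\partial/\partial y^{(\varepsilon)}$ for $1\le\varepsilon\le d$. For $d<\varepsilon\le N$ and $\alpha=\alpha_\varepsilon$, put

$$
A_\varepsilon f(y)=\sqrt{k(\alpha)}\ \frac{f(y)-f(\sigma_\alpha y)}{\langle\alpha,y\rangle}.
$$

For $0\le\theta\le1$, the matrix $\sigma_{\alpha,\theta}=(1-\theta)I+\theta\sigma_\alpha$ is a symmetric contraction. Taylor's formula for $\theta\mapsto f(\sigma_{\alpha,\theta}y)=f(y-\theta\langle\alpha,y\rangle\alpha)$ gives

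$$
A_\varepsilon f(y)=\sqrt{k(\alpha)}\int_0^1(\partial_\alpha f)(\sigma_{\alpha,\theta}y)\,d\theta\qquad(\alpha=\alpha_\varepsilon),\tag{5}
$$

$$
\mathcal Lf(y)=\frac12\Delta f(y)+\sum_{\alpha\in R_+}k(\alpha)\int_0^1(1-\theta)(\partial^2_\alpha f)(\sigma_{\alpha,\theta}y)\,d\theta.\tag{6}
$$

These formulas also provide the values on the walls.

PROPOSITION 2.1. *For each $r>0$ there is a constant $c_r$ such that, whenever $|\xi|\le r$ and $0\le\varepsilon\le N$,*

$$
A_\varepsilon e_\xi=\int e_\eta\,m(d\eta)
$$

*for some complex measure $m$ carried by $\{|\eta|\le r\}$, of total variation at most $c_r$.*

PROOF. Differentiation along a vector $v$ multiplies $e_\xi$ by $i\langle v,\xi\rangle$, whose modulus is at most $r|v|$. Composition with $\sigma_{\alpha,\theta}$ turns $e_\xi$ into $e_\eta$ with $\eta=\sigma_{\alpha,\theta}\xi$, and $|\eta|\le r$. Now use (5) and (6). $\square$

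2.2. *A larger class of test functions.*

PROPOSITION 2.2. *Property* (2) *holds for every smooth $f$ with bounded second derivatives. The process $X$ is a martingale, and $E|X_t|^2<\infty$ for all $t$.*

PROOF. Let $f_n(y)=f(y)\chi(y/n)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$. Since $f=O(1+|y|^2)$ and $\nabla f=O(1+|y|)$, the second derivatives of $f_n$ are uniformly bounded, and they converge pointwise to those of $f$. By (6), $\mathcal Lf_n\to\mathcal Lf$ boundedly.

For $f(y)=|y|^2$, the equality $EM^{f_n}_t=0$ and Fatou's lemma give $E|X_t|^2<\infty$. For general $f$, dominated convergence then gives $M^{f_n}_t\to M^f_t$ in $L^1$, so $M^f$ is a martingale. Finally, $\mathcal Lf=0$ when $f$ is linear. $\square$

## 3. The martingale decomposition and the Itô formula.

3.1. *The walls and the jumps.*

LEMMA 3.1. *For $\alpha\in R_+$ and $t\ge0$, with the convention $1/0=\infty$,*

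$$
E\int_0^t\frac{ds}{|\langle\alpha,X_s\rangle|}\le\frac{E|\langle\alpha,X_t\rangle|}{2k(\alpha)}<\infty.
$$

*In particular, $X$ almost surely spends zero time on the walls.*

PROOF. For $\delta>0$, the function $f(y)=(\langle\alpha,y\rangle^2+\delta)^{1/2}$ is convex, so every term of (6) is nonnegative. Since $f\circ\sigma_\alpha=f$, formula (1) shows that the term of index $\alpha$ equals $2k(\alpha)/f$. By Proposition 2.2,

$$
2k(\alpha)\,E\int_0^t\frac{ds}{f(X_s)}\le E\int_0^t\mathcal Lf(X_s)\,ds\le Ef(X_t).
$$

Let $\delta\downarrow0$. $\square$

Let $B$ be the continuous martingale part of $X$, with $B_0=0$. Let $\nu(ds,dz)$ be the predictable compensator of the jump measure $\sum_{s:\Delta X_s\ne0}\delta_{(s,\Delta X_s)}$. Set

$$
K(y,dz)=\sum_{\alpha\in R_+:\ \langle\alpha,y\rangle\ne0}\frac{k(\alpha)}{\langle\alpha,y\rangle^2}\,\delta_{-\langle\alpha,y\rangle\alpha}(dz).
$$

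PROPOSITION 3.2. *The process $B$ is a $d$-dimensional Brownian motion, and $\nu(ds,dz)=ds\,K(X_{s-},dz)$. Almost surely, at each jump time $s$ we have $X_s=\sigma_\alpha X_{s-}$ for exactly one $\alpha\in R_+$.*

PROOF. Let $\Gamma_t$ be the matrix of brackets of $B$, and let $\psi_\xi(z)=e^{i\langle\xi,z\rangle}-1-i\langle\xi,z\rangle$, so that $|\psi_\xi(z)|\le|\xi|^2|z|^2/2$. The measure $\nu([0,t],dz)$ a.s. has a finite second moment, by Proposition 2.2, and $\int|z|^2K(y,dz)\le2\sum_\alpha k(\alpha)$. Off the walls, (1) reads

$$
\frac{\mathcal Le_\xi(y)}{e_\xi(y)}=-\frac12|\xi|^2+\int\psi_\xi(z)\,K(y,dz).
$$

We compute the predictable finite variation part of $\int_0^te_{-\xi}(X_{s-})\,d\big(e_\xi(X_s)\big)$ in two ways. Itô's formula gives the left-hand side below, while Proposition 2.2 and Lemma 3.1 give the right-hand side:

$$
-\frac12\langle\xi,\Gamma_t\xi\rangle+\int\psi_\xi(z)\,\nu([0,t],dz)=-\frac t2|\xi|^2+\int_0^tds\int\psi_\xi(z)\,K(X_{s-},dz).
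$$

Outside a single null set this holds for all $t$ and all rational $\xi$, hence for all $\xi$ by continuity. A Lévy–Khintchine exponent determines its covariance matrix and its Lévy measure ([11], II.2.44). Thus $\nu$ has the stated form and $\Gamma_t=tI$, so $B$ is a Brownian motion by Lévy's theorem.

The predictable set $\{(\omega,s,z):z\ne-\langle\alpha,X_{s-}\rangle\alpha\text{ for all }\alpha\in R_+\}$ is $\nu$-null, so it a.s. contains no jump. The root attached to a jump is unique because distinct positive roots are not proportional. $\square$

3.2. *The martingale decomposition.*

THEOREM 1. *For every $x\in\mathbb R^d$ and $\alpha\in R_+$, the formula*

$$
M^\alpha_t=-\sum_{s\le t}\frac{\langle\alpha,X_{s-}\rangle}{\sqrt{k(\alpha)}}\,\mathbf 1_{\{X_s=\sigma_\alpha X_{s-}\ne X_{s-}\}}+\int_0^t\frac{\sqrt{k(\alpha)}}{\langle\alpha,X_s\rangle}\,ds\tag{7}
$$

*defines a martingale of finite variation, square integrable at each time. The decomposition* (3) *holds, $[M^\alpha,M^\beta]=0$ for $\alpha\ne\beta$, and*

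$$
\langle Z^\varepsilon,Z^{\varepsilon'}\rangle_t=t\,\mathbf 1_{\{\varepsilon=\varepsilon'\}},\qquad1\le\varepsilon,\varepsilon'\le N.\tag{8}
$$

PROOF. Define $g_\alpha(\lambda\alpha)=\lambda/\sqrt{k(\alpha)}$ for real $\lambda$, and $g_\alpha=0$ off the line $\mathbb R\alpha$. For $y$ off the walls, $g_\alpha$ is nonzero at just one atom of $K(y,\cdot)$. The integrals of $g_\alpha$, $|g_\alpha|$ and $g_\alpha^2$ against $K(y,\cdot)$ are therefore

$$
-\frac{\sqrt{k(\alpha)}}{\langle\alpha,y\rangle},\qquad\frac{\sqrt{k(\alpha)}}{|\langle\alpha,y\rangle|},\qquad1.
$$

By the second value and Lemma 3.1, $E\sum_{s\le t}|g_\alpha(\Delta X_s)|<\infty$. By the first, (7) is $\sum_{s\le t}g_\alpha(\Delta X_s)$ minus its compensator. So $M^\alpha$ is a martingale of finite variation, hence purely discontinuous and orthogonal to $B$.

The bracket $[M^\alpha,M^\beta]_t=\sum_{s\le t}(g_\alpha g_\beta)(\Delta X_s)$ vanishes if $\alpha\ne\beta$. If $\alpha=\beta$, its compensator is $t$, by the third value. This proves square integrability and (8). Lastly, $\sum_\alpha\sqrt{k(\alpha)}M^\alpha\alpha$ is a purely discontinuous martingale with the same jumps as $X$, so it equals $X-x-B$. $\square$

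COROLLARY 3.3 (Itô formula). *For smooth $f$ with bounded first and second derivatives,*

$$
f(X_t)=f(x)+\int_0^tA_0f(X_u)\,du+\sum_{\varepsilon=1}^N\int_0^tA_\varepsilon f(X_{u-})\,dZ^\varepsilon_u.\tag{9}
$$

PROOF. We compare the martingale $M^f$ with the sum of the stochastic integrals. Both start from $0$. Both have continuous martingale part $\int\langle\nabla f(X_{u-}),dB_u\rangle$, by the ordinary Itô formula. They also have the same jumps: when $X_u=\sigma_{\alpha_\varepsilon}X_{u-}\ne X_{u-}$, only $Z^\varepsilon$ jumps, and (7) gives $A_\varepsilon f(X_{u-})\Delta Z^\varepsilon_u=f(X_u)-f(X_{u-})$. Hence they coincide. $\square$

## 4. The chaos decomposition.

4.1. *The distance to the chaotic space.* We allow complex scalars and kernels; the real statement follows by taking real parts. By (8) and the Itô isometry, the integrals (4) are well defined and isometric in $h$, and those with different index sequences are orthogonal (see [12]). So $\mathcal C=\bigoplus_{n\ge0}C_n(X)$ is a closed subspace of $L^2(\mathcal F_\infty)$.

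Let $\|\cdot\|$ be the $L^2$ norm and $Q$ the orthogonal projection onto $\mathcal C^\perp$. Thus $\|QF\|$ is the distance from $F$ to $\mathcal C$.

LEMMA 4.1. *Let $Z$ be one of $Z^1,\dots,Z^N$, and let $H$ be predictable with $\int_0^\infty\|H_u\|^2du<\infty$. Then*

$$
\Big\|Q\int_0^\infty H_u\,dZ_u\Big\|^2\le\int_0^\infty\|QH_u\|^2\,du.\tag{10}
$$

PROOF. For $G\in\mathcal C$ and $0\le a<b$, we have

$$
E(G|\mathcal F_a)\,(Z_b-Z_a)\in\mathcal C.\tag{11}
$$

This is clear for constant $G$. If $G$ is the integral (4), the product is an integral of order $n+1$ with kernel $\mathbf 1_{\{u_1\le a<u_0\le b\}}h(u_1,\dots,u_n)$. The general case follows because the product is linear in $G$ and has norm at most $\sqrt{b-a}\,\|G\|$.

Both sides of (10) are continuous in $H\in L^2(du\otimes\mathbb P)$. By density we may take a finite sum $H=\sum_jF_j\mathbf 1_{]a_j,a_{j+1}]}$ with $F_j\in L^2(\mathcal F_{a_j})$. By (11) with $G=F_j-QF_j$, the integral $\int H\,dZ$ is congruent modulo $\mathcal C$ to

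$$
\sum_jE(QF_j|\mathcal F_{a_j})\,(Z_{a_{j+1}}-Z_{a_j}).
$$

These terms are orthogonal, so the squared norm of their sum is at most $\sum_j\|QF_j\|^2(a_{j+1}-a_j)$. $\square$

PROPOSITION 4.2. *Let $F$ be bounded and $\mathcal F_s$-measurable. If $Fe_\xi(X_s)\in\mathcal C$ for all $\xi\in\mathbb R^d$, then $Fe_\xi(X_t)\in\mathcal C$ for all $\xi\in\mathbb R^d$ and all $t\ge s$.*

PROOF. Fix $r>0$ and consider the bounded nondecreasing function

$$
\varphi(t)=\sup\big\{\|Q(Fe_\xi(X_u))\|:\ |\xi|\le r,\ s\le u\le t\big\}.
$$

Let $|\xi|\le r$. By Proposition 2.1 and the triangle inequality for $L^2$-valued integrals,

$$
\|Q(F\,A_\varepsilon e_\xi(X_u))\|\le c_r\,\varphi(u),\qquad0\le\varepsilon\le N,\quad u\ge s.
$$

For almost every $u$ we have $X_{u-}=X_u$ a.s., so the same bound holds with $X_{u-}$.

Write (9) for $f=e_\xi$ between the times $s$ and $t$, and multiply by $F$, which passes under the integrals. Then apply $Q$. The term at time $s$ disappears by hypothesis, and Lemma 4.1 yields

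$$
\|Q(Fe_\xi(X_t))\|\le c_r\int_s^t\varphi(u)\,du+Nc_r\Big(\int_s^t\varphi(u)^2\,du\Big)^{1/2}.
$$

The right-hand side is nondecreasing in $t$ and independent of $\xi$, so it bounds $\varphi(t)$. By the Cauchy–Schwarz inequality,

$$
\varphi(t)^2\le c_r^2\big(\sqrt{t-s}+N\big)^2\int_s^t\varphi(u)^2\,du.
$$

Gronwall's lemma gives $\varphi=0$. Since $r$ was arbitrary, the proposition follows. $\square$

4.2. *The Wiener chaos decomposition.*

THEOREM 2. *For every root system, every multiplicity function $k\ge0$ and every starting point $x\in\mathbb R^d$,*

$$
L^2(\mathcal F_\infty)=\bigoplus_{n=0}^\infty C_n(X).
$$

PROOF. We show by induction on $l$ that $\mathcal C$ contains all the products

$$
\prod_{j=0}^le_{\xi_j}(X_{t_j}),\qquad0=t_0<t_1<\dots<t_l,\quad\xi_j\in\mathbb R^d.
$$

For $l=0$ they are constants. For $l\ge1$, take $s=t_{l-1}$ and $F=\prod_{j<l}e_{\xi_j}(X_{t_j})$. Multiplying $F$ by $e_\xi(X_s)$ only replaces $\xi_{l-1}$ by $\xi_{l-1}+\xi$. So $Fe_\xi(X_s)\in\mathcal C$ for all $\xi$, and Proposition 4.2 completes the step.

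Now let $Y\in L^2(\mathcal F_\infty)$ be orthogonal to $\mathcal C$. The image of the complex measure $Y\,d\mathbb P$ under any vector $(X_{t_0},\dots,X_{t_l})$ has zero Fourier transform, and therefore vanishes. These vectors generate $\mathcal F_\infty$ up to null sets, so $Y=0$ by the monotone class theorem. $\square$

REMARK. Neither the invariance of the roots and of $k$ under reflections, nor the Markov property beyond (2), has been used. Both theorems therefore hold for any càdlàg solution of (2) started at $x$, when $R_+$ is any finite set of pairwise nonproportional vectors of length $\sqrt2$ and the weights $k(\alpha)>0$ are arbitrary.

## REFERENCES

[1] BIANE, P. (1990). Chaotic representation for finite Markov chains. *Stochastics Stochastics Rep.* **30** 61–68.

[2] CHYBIRYAKOV, O., GALLARDO, L. and YOR, M. (2008). Dunkl processes and their radial parts relative to a root system. In *Harmonic and Stochastic Analysis of Dunkl Processes. Travaux en Cours* **71** 113–197. Hermann, Paris.

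[3] DELLACHERIE, C., MAISONNEUVE, B. and MEYER, P.-A. (1992). *Probabilités et Potentiel, Chapitres XVII à XXIV.* Hermann, Paris.

[4] DEMNI, N. (2009). Radial Dunkl processes: Existence, uniqueness and hitting time. *C. R. Math. Acad. Sci. Paris* **347** 1125–1128. Extended version: arXiv:0812.4269.

[5] DI TELLA, P. and ENGELBERT, H.-J. (2016). The chaotic representation property of compensated-covariation stable families of martingales. *Ann. Probab.* **44** 3965–4005. arXiv:1509.08604.

[6] ÉMERY, M. (1989). On the Azéma martingales. *Séminaire de Probabilités XXIII. Lecture Notes in Math.* **1372** 66–87. Springer, Berlin.

[7] ÉMERY, M. (2006). Chaotic representation property of certain Azéma martingales. *Illinois J. Math.* **50** 395–411.

[8] GALLARDO, L. and YOR, M. (2006). A chaotic representation property of the multidimensional Dunkl processes. *Ann. Probab.* **34** 1530–1549.

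[9] GALLARDO, L. and YOR, M. (2006). Some remarkable properties of the Dunkl martingales. *Séminaire de Probabilités XXXIX. Lecture Notes in Math.* **1874** 337–356. Springer, Berlin.

[10] ISOBE, E. and SATO, S. (1983). Wiener–Hermite expansion of a process generated by an Itô stochastic differential equation. *J. Appl. Probab.* **20** 754–765.

[11] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[12] MEYER, P.-A. (1976). Un cours sur les intégrales stochastiques. *Séminaire de Probabilités X. Lecture Notes in Math.* **511** 245–400. Springer, Berlin.

[13] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[14] RÖSLER, M. (1998). Generalized Hermite polynomials and the heat equation for Dunkl operators. *Comm. Math. Phys.* **192** 519–542.

[15] RÖSLER, M. and VOIT, M. (1998). Markov processes related with Dunkl operators. *Adv. in Appl. Math.* **21** 575–643.
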